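\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ini}{\mathrm{ini}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{A short proof of nonlinear stability for spectrally stable
steady compressible Navier-Stokes solutions on a finite interval}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Melinand and Zumbrun:
a spectrally stable steady solution of the isentropic Navier-Stokes equations
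on an interval, with inflow and outflow boundary conditions, is exponentially
stable in $H^2\times H^3$, whatever its amplitude. The proof consists of
(i) one weighted energy estimate, (ii) Plancherel's theorem in time, and
(iii) a contraction argument, which constructs the solution and gives its
decay at the same time. It needs no semigroup, no high-frequency resolvent
bound and no local existence theorem. Any decay rate inside the spectral gap
is reached, and the pressure need not be monotone. We also correct one of the
compatibility conditions in the original statement, and show that the
corrected conditions are necessary.
\end{abstract}

\section{Introduction}

In this paper, we return to the stability problem for a viscous isentropic gas
flowing steadily through a tube of finite length. The main theorem of Melinand
and Zumbrun \cite[Theorem 6.3]{MZ} says that spectral stability of such a flow
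implies its nonlinear exponential stability in $H^2\times H^3$. Our aim is to
prove this with as few tools as possible.

\medskip

We find that a single linear estimate suffices. Applied to the time derivative
of the perturbation, and then to the difference of two iterates, it gives
global existence and decay by the Banach fixed point theorem.

\subsection{Setting}

For $0<x<1$ and $t>0$, the density $\rho$ and the velocity $u$ satisfy
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+\left(\rho u^2+P(\rho)\right)_x=\nu u_{xx},
\end{aligned}
\right.
\end{equation}
where $\nu>0$ is a constant and $P$ is smooth on $(0,\infty)$. The gas enters
on the left and leaves on the right:
\begin{equation}\label{BC}
\rho(t,0)=\rho_0>0,\qquad u(t,0)=u_0>0,\qquad u(t,1)=u_1>0.
\end{equation}
Throughout, $(\hat\rho,\hat u)$ is a steady solution of \eqref{NS}-\eqref{BC}
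with $\hat\rho>0$. Since $\hat\rho\hat u\equiv\rho_0u_0$, the velocity
$\hat u$ is positive and solves a first-order ODE, so the profile is smooth on
$[0,1]$. It is shown in \cite{MZ} that there is exactly one such profile. We
use neither this fact nor the assumption $P'>0$ made there.

\medskip

The proof in \cite{MZ} follows a scheme developed for shock profiles and
boundary layers \cite{MaZ,NZ}. One proves a high-frequency resolvent bound,
constructs the linear semigroup in several spaces, and obtains its decay in
$H^1\times L^2$ from Pr\"uss' theorem. A local solution is taken from the
literature, and Duhamel's formula is combined with nonlinear damping estimates
in $H^1$ and in $H^2\times H^3$ to close a continuation argument. The later
papers \cite{BMZ,MZ2} on steady flows in an interval refer back to this proof
for the nonlinear step. See \cite{FR} for a similar two-level scheme for
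hyperbolic balance laws.

\medskip

Section \ref{s:linear} contains the linear estimate, and Section
\ref{s:unique} a short uniqueness argument. The stability result, Theorem
\ref{main}, is stated and proved in Section \ref{s:nonlinear}. Appendix
\ref{s:app} records the two classical facts, on the scalar transport and heat
equations, on which the construction rests.

\begin{remark}
The compatibility condition printed in \cite{MZ} at $x=1$ expresses
$(\rho u)_t=0$, whereas \eqref{BC} imposes $u_t=0$ there. We use the latter.
This is not a restriction: for data on which the two conditions disagree and
only the printed one holds, the conclusion of the theorem is false. See Remark
\ref{r:compat}.
\end{remark}

\subsection{Discussion and open problems}

Three observations make the proof short. First, since $\hat u>0$, the weight
$e^{-Kx}$ damps the density at a rate proportional to $K$. For large $K$ this
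dominates the coupling with the velocity, so no cancellation has to be
arranged. Second, the resulting estimate also bounds the time derivative of the
solution. High time frequencies are therefore small in $L^2$, and the resolvent
is needed only on a compact set, where it is bounded by assumption. Third, once
the mass equation is multiplied by $\hat u/u$, the only term that loses a
derivative is a coefficient in front of $\rho_t$. In this form the equation can
be differentiated in time with no further loss.

\medskip

The individual techniques are known. Weights of this kind go back to Goodman
\cite{Go} and are standard in boundary control \cite{CAB}. They appear in
\cite{MZ}, tuned so that the coupling terms cancel, and in \cite{MZ2}, in
exponential form, for almost constant states. Reaching $H^2\times H^3$ through
an $H^1$ bound on the time derivative is also an idea of \cite{MZ}. Proving
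nonlinear stability by Laplace transform and Plancherel's theorem is the
resolvent technique of Kreiss and his collaborators \cite{KL,KKL}, and the
relation between damping estimates and high-frequency resolvent bounds is
studied in \cite{RZ,Z}. The method of continuity is classical, as is the device
of bounding iterates in a strong norm and contracting in a weaker one
\cite{Maj}. Our contribution is a way of combining these that makes the other
steps of the original proof unnecessary.

\medskip

Like the original theorem, ours takes spectral stability as a hypothesis. It is
verified in \cite{MZ} for almost constant profiles, and supported there
numerically for large ones. We do not address whether it always holds. It would
also be interesting to carry the present argument over to the systems of
\cite{BMZ,MZ2}.

\subsection*{Notation}

We write $|\cdot|_2$ and $|\cdot|_{H^n}$ for the norms of $L^2(0,1)$ and
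$H^n(0,1)$, and $\int$ for $\int_0^1dx$. For a Banach space $E$, we abbreviate
$L^p(0,\infty;E)$ to $L^pE$, and ``$\loc$'' means on every interval $[0,T]$.
Differential inequalities are understood after integration over $[0,T]$, for
every $T>0$. Constants $C$ may change from line to line. Unless otherwise
indicated, they depend only on $\nu$, $P$, the profile and the number $\alpha$
introduced below.

\section{Linear estimates}\label{s:linear}

\subsection{The spectral assumption}

Perturbations $W=(r,v)$ of the profile will be measured in the spaces
\[
X=\{(r,v)\in H^1\times H^1:\ r(0)=v(0)=v(1)=0\},\qquad
Y=X\cap(H^1\times H^2),
\]
and source terms in $Z=H^1\times L^2$. The linearization of \eqref{NS} is
$W_t=LW$, where $L=D+B$ and
\begin{equation}\label{DB}
DW=\begin{pmatrix}-\hat u r_x\\[2pt] \nu\hat\rho^{-1}v_{xx}\end{pmatrix},
\qquad
BW=-\begin{pmatrix}\hat u_xr+(\hat\rho v)_x\\[2pt]
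\hat\rho^{-1}\left[\left(\hat\rho\hat u v+P'(\hat\rho)r\right)_x
+\hat u_x(\hat u r+\hat\rho v)\right]\end{pmatrix}.
\end{equation}
Note that $B$ is bounded from $Y$ to $Z$. As an operator on $L^2\times L^2$
with domain $Y$, $L$ is the operator $\mathcal S^{-1}\mathcal L$ of \cite{MZ}.
Spectral stability means that, for some $\alpha>0$,
\begin{equation}\label{spec}
\sigma(L)\subset\{\lambda\in\mathbb C:\ \Re\lambda<-\alpha\}.
\end{equation}
Let $\cX$ be the Banach space of functions $W\in L^\infty X\cap L^2Y$ with
$W_t\in L^2L^2$, normed by
\[
\|W\|=\|W\|_{L^\infty H^1}+\|W\|_{L^2Y}+\|W_t\|_{L^2L^2}.
\]
Its elements are continuous with values in $L^2$, so that $W(t)\in X$ and
$|W(t)|_{H^1}\le\|W\|$ for every $t\geq0$. We also set
$\cX_\alpha=e^{-\alpha t}\cX$ and $\|W\|_\alpha=\|e^{\alpha t}W\|$.

The following inequality is our only use of \eqref{spec}, apart from the
injectivity of $L$.

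\begin{lemma}\label{l:freq}
Assume \eqref{spec}, and let $\gamma_0>0$ and $R\ge1$. There is a constant
$C_R$, depending on $R$ and $\gamma_0$, such that for all $W\in\cX$ and
$\gamma\in[-\alpha,\gamma_0]$,
\[
\|W\|_{L^2L^2}\le\frac1R\|W_t\|_{L^2L^2}
+C_R\left(|W(0)|_2+\|W_t+\gamma W-LW\|_{L^2L^2}\right).
\]
\end{lemma}

\begin{proof}
Put $H=W_t+\gamma W-LW$. Extend $W$, $W_t$ and $H$ by zero to $t<0$, and let
$\cF$ be the Fourier transform in time. Then $\cF W\in L^2(\R;Y)$, and for
almost every $\tau\in\R$,
\[
i\tau\,\cF W=W(0)+\cF(W_t),\qquad (\gamma+i\tau-L)\,\cF W=W(0)+\cF H.
\]
For $|\tau|\ge R$, the first identity gives
$|\cF W|_2\le|\tau|^{-1}|W(0)|_2+R^{-1}|\cF(W_t)|_2$. For $|\tau|\le R$, the
point $\gamma+i\tau$ lies in a fixed compact subset of the resolvent set, so
the second identity gives $|\cF W|_2\le C_R(|W(0)|_2+|\cF H|_2)$. Take $L^2$
norms in $\tau$ and apply Plancherel's theorem.
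\end{proof}

\subsection{The linear evolution problem}

Let $a\in C^1([0,\infty)\times[0,1])$ and $A=\diag(a,1)$. We want to solve
$AW_t=LW+F$ in $\cX_\alpha$ when $a$ is close to $1$. To this end we consider
the family of problems
\begin{equation}\label{family}
A(W_t+\gamma W)=(D+sB)W+F,\qquad W(0)=W_0\in X,
\end{equation}
with $0\le s\le1$ and $\gamma\ge-\alpha$. For $s=0$ the two equations decouple.
For $(s,\gamma)=(1,-\alpha)$ we get the desired problem, written for the
unknown multiplied by $e^{\alpha t}$. Here is the one energy estimate that the
stability proof requires.

\begin{lemma}\label{l:energy}
There are constants $K,\kappa,C_0>0$ with the following property. Suppose that
$|a-1|+|a_x|\le1/2$ everywhere, $0\le s\le 1$, $\gamma\ge-\alpha$ and
$F\in L^2_\loc Z$. Let $W=(r,v)\in L^2_\loc Y$, with $W_t\in L^2_\loc L^2$,
solve \eqref{family}. Then $W$ is continuous with values in $X$, and
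$\cE=\int e^{-Kx}(r_x^2+v_x^2)$ satisfies
\begin{equation}\label{energy}
\frac{d\cE}{dt}+2(\gamma+\alpha)\cE+\kappa|W|_Y^2
\le C_0\left(|W|_2^2+|F|_Z^2\right).
\end{equation}
\end{lemma}

\begin{proof}
With $c=\hat u/a$ and $b=\nu/\hat\rho$, the system reads
\[
r_t+\gamma r+cr_x=f:=\frac{s(BW)_1+F_1}{a},\qquad
v_t+\gamma v-bv_{xx}=g:=s(BW)_2+F_2 .
\]
Here $b$ and $c$ have a positive lower bound and $c_x$ is bounded, uniformly in
$a$. Let $\omega=e^{-Kx}$, with $K\geq 0$. We differentiate the first equation
in $x$ and multiply it by $2\omega r_x$, and we multiply the second by
$-2(\omega v_x)_x$. Lemmas \ref{l:transport} and \ref{l:heat} justify these
operations, and give the continuity of $W$ together with
\begin{align*}
\frac{d}{dt}\int\omega r_x^2+\int\omega(2\gamma+Kc+c_x)r_x^2
&\le\frac{f(t,0)^2}{c(t,0)}+2\int\omega r_xf_x,\\
\frac{d}{dt}\int\omega v_x^2+2\gamma\int\omega v_x^2
&=-2\int\omega(bv_{xx}+g)(v_{xx}-Kv_x).
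\end{align*}
We collect the lower-order quantities in $\ell=|r|_2+|v|_{H^1}+|F|_Z$. By
\eqref{DB}, there is a function $h$ with $|h|_2\le C\ell$ such that, pointwise,
\[
|f_x|\le C(|r_x|+|v_{xx}|)+h,\qquad |g|\le C|r_x|+h .
\]
The boundary conditions and the inequality $\sup|w|^2\le C|w|_2|w|_{H^1}$ give
\[
f(t,0)^2\le C\left(v_x(t,0)^2+F_1(t,0)^2\right)\le C\ell\,(|W|_Y+\ell).
\]
Adding the two energy relations, we obtain
\[
\frac{d\cE}{dt}+2(\gamma+\alpha)\cE+\int\omega\left(Kc\,r_x^2+2b\,v_{xx}^2\right)
\le C\int\omega\left(r_x^2+|r_x||v_{xx}|\right)+C_K\,\ell\,(|W|_Y+\ell),
\]
where $C$ does not depend on $K$. Fix $K$ so large that the integral term on
the right is at most half of the integral on the left. By Poincar\'e's
inequality, the other half is at least $2\kappa|W|_Y^2$ for some $\kappa>0$.
Finally, $|v_x|_2^2\le|v|_2|v_{xx}|_2$, so Young's inequality gives
\[
C_K\,\ell\,(|W|_Y+\ell)\le\kappa|W|_Y^2+C_0\left(|W|_2^2+|F|_Z^2\right).
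\qedhere
\]
\end{proof}

The two lemmas together yield solvability and decay.

\begin{prop}\label{p:linear}
Assume \eqref{spec}. There are $\delta,C>0$ such that the following holds
whenever
\begin{equation}\label{asmall}
a\in C^1([0,\infty)\times[0,1]),\qquad
\sup_{t\ge0}\left(|a-1|_{H^2}+|a_t|_{H^1}\right)\le\delta .
\end{equation}
If $W_0\in X$ and $e^{\alpha t}F\in L^2Z$, then each of the equations
\[
\mathrm{(i)}\quad AW_t=LW+F,\qquad\qquad \mathrm{(ii)}\quad (AW)_t=LW+F
\]
has a unique solution $W\in\cX_\alpha$ with $W(0)=W_0$. It is continuous with
values in $X$, and
\[
\|W\|_\alpha\le C\left(|W_0|_{H^1}+\|e^{\alpha t}F\|_{L^2Z}\right).
\]
\end{prop}

\begin{proof}
We take $\delta$ small enough for Lemma \ref{l:energy} to apply. By
Poincar\'e's inequality, $\cE$ is equivalent to $|W|_{H^1}^2$ on $X$. We may
therefore fix $\gamma_0>0$ such that $2(\gamma_0+\alpha)\cE\ge C_0|W|_2^2$ on
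$X$. We study \eqref{family}, with $F\in L^2Z$, for $(s,\gamma)$ on the path
\[
\Gamma=\left([0,1]\times\{\gamma_0\}\right)\cup
\left(\{1\}\times[-\alpha,\gamma_0]\right).
\]

\emph{A priori bound.} Let $W\in\cX$ be a solution. The equation gives
$|W_t|_2\le C(|W|_Y+|F|_2)$, so by \eqref{energy},
\begin{equation}\label{damp}
\|W\|\le C_1\left(|W_0|_{H^1}+\|F\|_{L^2Z}+\|W\|_{L^2L^2}\right),
\end{equation}
with $C_1\ge1$. If $\gamma=\gamma_0$, the last term can be omitted, by the
choice of $\gamma_0$. If $s=1$, then
$W_t+\gamma W-LW=F+(I-A)(W_t+\gamma W)$, and Lemma \ref{l:freq} with $R=4C_1$
gives
\[
C_1\|W\|_{L^2L^2}\le\tfrac14\|W\|
+C\left(|W_0|_2+\|F\|_{L^2Z}+\delta\|W\|\right).
\]
For small $\delta$, the terms containing $\|W\|$ are absorbed in \eqref{damp}.
Hence, uniformly on $\Gamma$,
\begin{equation}\label{apriori}
\|W\|\le C_2\left(|W_0|_{H^1}+\|F\|_{L^2Z}\right).
\end{equation}

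\emph{Existence.} At $(s,\gamma)=(0,\gamma_0)$, Lemmas \ref{l:transport} and
\ref{l:heat} provide a solution. It lies in $\cX$ by \eqref{energy}, the choice
of $\gamma_0$ and the above bound on $|W_t|_2$.

Suppose now that, at some point $(s,\gamma)\in\Gamma$, problem \eqref{family}
has a solution $S(W_0,F)\in\cX$ for all data. Let $\cR:\cX\to L^2Z$ be linear,
with norm at most $1/(2C_2)$. By \eqref{apriori}, the map
$W\mapsto S(W_0,F+\cR W)$ is a contraction of $\cX$. Thus \eqref{family} is
still uniquely solvable when $\cR W$ is added to its right-hand side, with
$2C_2$ in place of $C_2$ in \eqref{apriori}. The choice
\[
\cR=(s'-s)B-(\gamma'-\gamma)A
\]
gives solvability at all points $(s',\gamma')\in\Gamma$ within a fixed distance
of $(s,\gamma)$. At those points \eqref{apriori} holds again with the constant
$C_2$, so we reach $(1,-\alpha)$ in finitely many steps.

Multiplication by $e^{\alpha t}$ turns (i) into \eqref{family} at
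$(1,-\alpha)$, which settles (i). For (ii), we take one more step with
$\cR W=-(a_tr,0)$, whose norm is at most $C\delta$. Continuity in $X$ follows
from Lemma \ref{l:energy}.
\end{proof}

\section{Uniqueness}\label{s:unique}

Solutions in \cite{MZ} are taken in $C([0,T];H^1)$. The next statement
identifies them with the more regular solution that we construct. It plays no
other role.

\begin{prop}\label{p:unique}
Let $(\rho,u)\in C([0,T];H^2\times H^3)$ and $(\rho^*,u^*)\in C([0,T];H^1)$
solve \eqref{NS}-\eqref{BC}, with positive densities and the same initial data.
Then they coincide.
\end{prop}

\begin{proof}
The equations give $\rho^*\in C^1([0,T];L^2)$ and $u^*\in C^1([0,T];H^{-1})$.
The difference $(r,v)=(\rho^*-\rho,u^*-u)$ satisfies
\[
\left\{
\begin{aligned}
&r_t+(ur+\rho^*v)_x=0,\\
&\rho^*(v_t+u^*v_x)+\rho^*u_xv+(u_t+uu_x)r+\left(P(\rho^*)-P(\rho)\right)_x
=\nu v_{xx}.
\end{aligned}
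\right.
\]
We test these equations with $r$ and $v$ respectively. We use the mass equation
for $\rho^*$, the bounds on $u_x$ and $u_t+uu_x$, and the inequality
$|(\rho^*v)_x|_2\le C|v_x|_2$. With $C$ depending on the two solutions, this
gives
\[
\frac12\frac{d}{dt}\int\left(r^2+\rho^*v^2\right)+\frac{u_1}{2}r(t,1)^2
+\nu|v_x|_2^2\le C\left(|r|_2+|v|_2\right)\left(|r|_2+|v_x|_2\right).
\]
By the inequalities of Young and Gronwall, $r=v=0$.
\end{proof}

\section{Nonlinear stability}\label{s:nonlinear}

Write $(\rho,u)=(\hat\rho,\hat u)+U$, with $U=(r,v)$. As long as $\rho>0$,
system \eqref{NS} is equivalent to
\[
U_t=G(U):=\left(-(\rho u)_x,\ \frac{\nu u_{xx}-P(\rho)_x}{\rho}-uu_x\right),
\]
and $G(0)=0$, $dG(0)=L$. For small $U$, we multiply by
$A(U)=\diag(\hat u/u,1)$ and get
\begin{equation}\label{NL}
A(U)U_t=LU+N(U),\qquad N(U):=A(U)G(U)-LU.
\end{equation}
The purpose of the factor $\hat u/u$ is that $r_x$ drops out of the first
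component of $N$:
\[
N_1(U)=\frac{v\left(\hat u_xr+(\hat\rho v)_x\right)-\hat u\,rv_x}{\hat u+v}.
\]
Since $H^1$ is an algebra and multiplies $L^2$, it follows that $N$ is a smooth
map from a neighborhood of $0$ in $Y$ into $Z$. Moreover $N(0)=0$ and
$dN(0)=0$. Hence, for $|U|_Y$ small,
\begin{equation}\label{Nbound}
|dN(U)W|_Z\le C|U|_Y|W|_Y .
\end{equation}
This is all we need to know about the nonlinear terms.

\begin{thm}\label{main}
Let $(\hat\rho,\hat u)$ be a steady solution of \eqref{NS}-\eqref{BC} with
$\hat\rho>0$, and assume \eqref{spec}. There are $\varepsilon,C>0$ with the
following property. Let $(\rho_\ini,u_\ini)\in H^2\times H^3$ satisfy
\eqref{BC}, the compatibility conditions
\begin{equation}\label{compat}
\begin{aligned}
(\rho_\ini u_\ini)_x&=0 &&\text{at } x=0,\\
\rho_\ini u_\ini(u_\ini)_x+P(\rho_\ini)_x-\nu(u_\ini)_{xx}&=0
&&\text{at } x=0\text{ and } x=1,
\end{aligned}
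\end{equation}
and $|(\rho_\ini,u_\ini)-(\hat\rho,\hat u)|_{H^2\times H^3}\le\varepsilon$.
Then \eqref{NS}-\eqref{BC} has a solution
$(\rho,u)\in C([0,\infty);H^2\times H^3)$ with these initial data and with
$\rho>0$. On each interval $[0,T]$, it is the only solution in $C([0,T];H^1)$
with these data and positive density. For all $t\ge0$,
\begin{equation}\label{decay}
|(\rho,u)(t)-(\hat\rho,\hat u)|_{H^2\times H^3}
\le Ce^{-\alpha t}\,|(\rho_\ini,u_\ini)-(\hat\rho,\hat u)|_{H^2\times H^3}.
\end{equation}
\end{thm}

\begin{remark}\label{r:compat}
Let $U_0=(\rho_\ini,u_\ini)-(\hat\rho,\hat u)$. Conditions \eqref{compat} say
exactly that $G(U_0)\in X$, and they are necessary for \eqref{decay}. Indeed, a
solution in $C([0,T];H^1)$ that is bounded in $H^2\times H^3$ is continuous
with values in $C^1\times C^2$, by compact embedding. Then $U_t=G(U)$ is
continuous on $[0,T]\times[0,1]$, and differentiating \eqref{BC} at $t=0$ gives
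\eqref{compat}.

In \cite[Theorem 6.3]{MZ}, the conditions at $x=0$ are equivalent to ours. The
condition at $x=1$ is printed as
\[
\left(\rho_\ini u_\ini^2+P(\rho_\ini)-\nu(u_\ini)_x\right)_x(1)=0,
\]
which differs from ours by the term $u_1(\rho_\ini u_\ini)_x(1)$. If this term
vanishes, Theorem \ref{main} applies. If it does not, no estimate of the form
\eqref{decay} can hold near $t=0$. The second case does occur: take a smooth
$U_0$ that vanishes near $x=0$ and equals
\[
\mu\left(x-1,\ \frac{u_1^2+P'(\hat\rho(1))}{2\nu}(x-1)^2\right)
\]
near $x=1$, with $\mu\neq0$ arbitrarily small. Thus Theorem \ref{main} covers
all the data for which the original conclusion is true.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Set $V_0=G(U_0)$ and $\eta=M|U_0|_{H^2\times H^3}$. We will choose $M$ large,
and then $\varepsilon$ so small that $\eta$ is as small as we wish. The
constants $C$ below do not depend on $M$. Near $0$, the map $G$ is smooth from
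$H^2\times H^3$ to $H^1\times H^1$. Together with \eqref{compat}, this gives
$V_0\in X$ and $|V_0|_{H^1}\le C|U_0|_{H^2\times H^3}$.

We look for the solution in
\[
\cB=\left\{U\in\cX_\alpha:\ U(0)=U_0,\ \ U_t\in\cX_\alpha,\ \
\|U_t\|_\alpha\le\eta\right\}.
\]
This set contains $e^{-2\alpha t}U_0$ if $M$ is large. It is closed in
$\cX_\alpha$, by weak and weak-$*$ lower semicontinuity of the norms. Observe
that if $V\in\cX_\alpha$ and $U(t)=-\int_t^\infty V(t')\,dt'$, then the
inequalities of Minkowski and Cauchy-Schwarz give
\begin{equation}\label{tail}
\|U\|_\alpha+\sup_{t\ge0}e^{\alpha t}\left(|U(t)|_Y+|U_t(t)|_{H^1}\right)
\le C\|V\|_\alpha .
\end{equation}
In particular, this applies to every $U\in\cB$, with $V=U_t$.

\medskip

\emph{The iteration map.} Let $\bar U=(\bar r,\bar v)\in\cB$ and
$\bar A=A(\bar U)$. The function $\bar v$ is continuous with values in $H^2$,
and $\bar v_t$ is continuous with values in $H^1$ by Lemma \ref{l:heat}. By
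\eqref{tail}, $\bar a=\hat u/(\hat u+\bar v)$ then satisfies \eqref{asmall}
when $\eta$ is small. By \eqref{Nbound} and \eqref{tail}, the function
$N(\bar U)_t=dN(\bar U)\bar U_t$ satisfies
$\|e^{\alpha t}N(\bar U)_t\|_{L^2Z}\le C\eta^2$. Proposition
\ref{p:linear}(ii) therefore provides $V\in\cX_\alpha$ such that
\[
(\bar AV)_t=LV+N(\bar U)_t,\qquad V(0)=V_0,
\]
and, for $M$ large and $\eta$ small,
\[
\|V\|_\alpha\le C\left(|U_0|_{H^2\times H^3}+\eta^2\right)\le\eta .
\]
Define $U=\Phi(\bar U)$ by $U(t)=U_0+\int_0^tV(t')\,dt'$. Since
$\bar A(0)V_0=LU_0+N(U_0)$, integration in time gives
\begin{equation}\label{iter}
\bar AU_t=LU+N(\bar U).
\end{equation}
As $t\to\infty$, $U(t)$ converges in $Y$ to some $U_\infty$, while $U_t$ and
$N(\bar U)$ tend to $0$ in $L^2$. Hence $LU_\infty=0$, and $U_\infty=0$ by
\eqref{spec}. So $U(t)=-\int_t^\infty V(t')\,dt'$, and \eqref{tail} shows that
$U\in\cB$.

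\medskip

\emph{Contraction.} Let $U^*=\Phi(\bar U^*)$ for a second element
$\bar U^*\in\cB$. By \eqref{iter}, the difference $W=U-U^*$ vanishes at $t=0$
and solves $\bar AW_t=LW+F$, with
\[
F=N(\bar U)-N(\bar U^*)+\left(A(\bar U^*)-A(\bar U)\right)U^*_t .
\]
Since $|U_t^*|_{H^1}\le\eta$, estimates \eqref{Nbound} and \eqref{tail} give
$|F|_Z\le C\eta\,|\bar U-\bar U^*|_Y$. By Proposition \ref{p:linear}(i),
\[
\|\Phi(\bar U)-\Phi(\bar U^*)\|_\alpha\le C\eta\,\|\bar U-\bar U^*\|_\alpha .
\]
For small $\eta$, the map $\Phi$ thus has a fixed point $U\in\cB$. By
\eqref{iter}, it solves \eqref{NL}.

\medskip

\emph{Conclusion.} The function $U$ is continuous in $Y$, and $U_t=V$ is
continuous in $X$. By \eqref{tail},
\[
|U(t)|_Y+|U_t(t)|_{H^1}\le C\eta\,e^{-\alpha t}.
\]
In particular $\rho>0$ and $u>0$. The two remaining derivatives are read off
from the equations:
\begin{align*}
\hat u\,r_x&=(BU)_1+N_1(U)-(\hat u/u)\,r_t,\\
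\nu v_{xx}&=\rho v_t+\left(\rho uu_x-\hat\rho\hat u\hat u_x\right)
+\left(P(\rho)-P(\hat\rho)\right)_x .
\end{align*}
The first identity shows that $r$ is continuous in $H^2$, with
$|r|_{H^2}\le C(|U|_Y+|U_t|_{H^1})$. The second then gives the same for $v$ in
$H^3$. This proves \eqref{decay}. Uniqueness is Proposition \ref{p:unique}.
\end{proof}

\appendix

\section{The transport and heat equations}\label{s:app}

Both lemmas below are classical. In each, $\gamma\in\R$, $K\ge0$ and
$\omega=e^{-Kx}$.

\begin{lemma}\label{l:transport}
Let $c\in C^1([0,\infty)\times[0,1])$ be positive, let $f\in L^2_\loc H^1$, and
let $r_0\in H^1$ with $r_0(0)=0$. The problem
\[
r_t+\gamma r+cr_x=f,\qquad r(t,0)=0,\qquad r(0,\cdot)=r_0
\]
has a unique solution $r\in L^2_\loc H^1$ with $r_t\in L^2_\loc L^2$. It is
continuous with values in $H^1$, and
\begin{equation}\label{transport}
\frac{d}{dt}\int\omega r_x^2+\int\omega(2\gamma+Kc+c_x)r_x^2
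\le\frac{f(t,0)^2}{c(t,0)}+2\int\omega r_xf_x .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows by multiplying the homogeneous equation by $r$ and applying
Gronwall's inequality. Suppose first that the data are smooth, with $f=0$ near
$t=0$ and $r_0=0$ near $x=0$. Integration along characteristics gives a $C^1$
solution. Differentiating with respect to the starting point of the
characteristic, we see that $p=r_x$ is continuously differentiable along
characteristics, with derivative $f_x-(\gamma+c_x)p$. Hence, in the sense of
distributions,
\[
(\omega p^2)_t+(c\,\omega p^2)_x+\omega(2\gamma+Kc+c_x)p^2=2\omega pf_x .
\]
We integrate in $x$. The flux at $x=1$ is nonnegative, and $cp=f$ at $x=0$.
This gives \eqref{transport}.

Such data are dense among the admissible ones. By \eqref{transport} and
Gronwall's inequality, the linear map $(r_0,f)\mapsto r$ is bounded from
$H^1\times L^2(0,T;H^1)$ to $C([0,T];H^1)$. Both the equation and the
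integrated form of \eqref{transport} therefore pass to the limit.
\end{proof}

\begin{lemma}\label{l:heat}
Let $b$ be smooth and positive on $[0,1]$, let $g\in L^2_\loc L^2$, and let
$v_0\in H^1_0$. The problem $v_t+\gamma v-bv_{xx}=g$, $v(0,\cdot)=v_0$ has a
unique solution $v\in L^2_\loc(H^2\cap H^1_0)$ with $v_t\in L^2_\loc L^2$.
Every function $v$ in this class is continuous with values in $H^1_0$ and
satisfies
\[
\frac{d}{dt}\int\omega v_x^2=-2\int v_t\,(\omega v_x)_x .
\]
\end{lemma}

\begin{proof}
Existence and uniqueness are in \cite[\S7.1.2 and \S7.1.3, Theorem 5]{Ev}, and
continuity is in \cite[\S5.9.2, Theorem 4]{Ev}. The identity is an integration
by parts when $v$ is smooth in time, and follows in general by mollifying in
$t$.
\end{proof}

\end{document}
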